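\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\op}[1]{\textit{#1}}

\begin{document}

\title{Worst-Case Optimal Meldable Priority Queues with the Working-Set Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A worst-case optimal priority queue supports \op{find-min}, \op{insert}, \op{decrease}, and \op{meld} in constant time, and deletions in $O(\lg n)$ time. A priority queue with the working-set property deletes recently inserted elements faster, but the known ones with a fast \op{decrease} rely on amortization. We show that both guarantees can be had at once. Our priority queue is deterministic, is comparison-based, and runs on a word RAM in linear space. It supports the first four operations in $O(1)$ worst-case time, and deletes an element $x$ in $O(\lg\min\{W_x,n\})$ worst-case time. Here $W_x$ is the largest number of elements, counting $x$, that joined the queue of $x$ after $x$ and were present simultaneously. The main tool is a general transformation that turns an amortized insertion bound into a worst-case bound of the same order. For integer elements, without \op{meld}, we reduce the worst-case deletion time to $O(\lg\lg W_x)$.
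\end{abstract}

\section{Introduction}

A priority queue stores a set of nodes, each holding an element from an ordered universe. Its operations are \op{find-min}, \op{insert}, \op{decrease}, \op{meld}, \op{delete}, and \op{delete-min}. Fibonacci heaps \cite{FT87} perform the first four in $O(1)$ and the last two in $O(\lg n)$ amortized time, where $n$ is the number of nodes. Brodal \cite{Bro96} obtained these bounds in the worst case. Elmasry and Katajainen \cite{EK11} simplified his construction, and Brodal, Lagogiannis, and Tarjan \cite{BLT12} achieved the bounds on a pointer machine.

These bounds are optimal as functions of $n$, but many deletions can be done faster. The \emph{working set} of a node $x$ consists of $x$ and the \emph{newcomers} in its queue. A newcomer is a node that was not in the queue when $x$ was inserted; it may have arrived by an \op{insert} or by a \op{meld}. Let $W_x$ be the largest size of the working set between the insertion and the deletion of $x$, and let $s_x\le W_x$ be its size at the deletion. A priority queue has the \emph{working-set property} if it deletes $x$ in $O(\lg W_x)$ time. Without \op{meld}, this is the definition used in \cite{HHRTT24}. The stronger bound $O(\lg s_x)$ is called \emph{stack-like}.

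Bounds of this kind go back to Iacono \cite{Iac00} and Elmasry \cite{Elm06}. Elmasry, Farzan, and Iacono \cite{EFI12} obtained them in the worst case, but without a constant-time \op{decrease}. Haeupler et al.~\cite{HHRTT24} combined the working-set property with a constant-time \op{decrease}, and used this to prove that Dijkstra's algorithm is universally optimal for ordering vertices by distance. Their structure has since been simplified \cite{HRR25}, moved to a pointer machine at the price of an inverse-Ackermann \op{decrease} \cite{HIRR26}, and made stack-like at the price of a slightly superconstant \op{insert} \cite{HHRT26}. In these four papers the bound for \op{decrease} is amortized. To our knowledge, none of them provides a constant-time \op{meld}. The question that Brodal answered for Fibonacci heaps thus arises again: is the amortization necessary?

The difficulty is the following. The nodes are kept in levels according to their age. When a young minimum is deleted, there is only constant time to find its successor, so the minimum of the older levels must already be known. One therefore maintains the suffix minima of the sequence of level minima. A single \op{decrease} in an old level can change many of these. On average this is cheap, but many expensive \op{decrease} operations may come in a row, and a young node may be deleted at any moment in between.

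Our contributions are as follows.
\begin{enumerate}
\item We give a priority queue that has all the worst-case bounds of Brodal's structure and also the working-set property in the worst case (\S2, \S3, and \S5). Table~\ref{tab} compares it with earlier structures.
\item We describe a general de-amortization method, which we call a \emph{relay}, and use it to maintain suffix minima (\S4). When an amortized structure falls behind, a fresh instance takes over the new updates, and this instance may be relieved in turn. All instances share one constant budget per update.
\item For integer elements, we obtain $O(\lg\lg W_x)$ worst-case time per deletion, with constant-time \op{insert} and \op{decrease} (\S6).
\end{enumerate}

\begin{table}[tb]
\caption{Comparison-based priority queues. A dash means that we know of no constant-time bound. The amortized structures use several definitions of the working set; see \cite{HHRT26} for their equivalence.}\label{tab}
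\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
\textbf{Source} & \textbf{Bounds} & \op{insert} & \op{decrease} & \op{meld} & \op{delete-min}\\\hline
\cite{Bro96,BLT12,EK11} & worst case & $O(1)$ & $O(1)$ & $O(1)$ & $O(\lg n)$\\
\cite{EFI12} & worst case & $O(1)$ & -- & -- & $O(\lg s_x)$\\
\cite{HHRTT24,HRR25} & amortized & $O(1)$ & $O(1)$ & -- & $O(\lg W_x)$\\
\cite{HIRR26} & amortized & $O(1)$ & $O(\alpha(n))$ & -- & $O(\lg W_x)$\\
\cite{HHRT26} & amortized & $O(\log^{*(k)}n)$ & $O(1)$ & -- & $O(\lg s_x)$\\\hline
This paper & worst case & $O(1)$ & $O(1)$ & $O(1)$ & $O(\lg\min\{W_x,n\})$\\\hline
\end{tabular}
\end{table}

Several ingredients are borrowed. Levels of doubly exponential size, melded as they age and indexed by their suffix minima, come from \cite{HHRTT24,HRR25}. Letting one small element stand guard over many others is an idea of \cite{Bro96}. Giving up the organization of the smaller queue in a \op{meld} is an idea of \cite{BLT12}. Background work on a spare copy of a structure is classical \cite{OvL81}. The relay, and its use for suffix minima, appear to be new.

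We use a RAM with $w$-bit words and the usual operations, including multiplication. Addresses and operation counts fit in a word. Elements can be copied and compared in constant time; except in \S6, nothing else is done with them. As in \cite{EK11}, \op{decrease} and \op{delete} receive both the node and its queue, arrays are resizable in constant worst-case time, and discarded memory is released incrementally. Inside $O(\cdot)$, a logarithm is taken to be at least $1$.

\section{Description of the Data Structure}

We use two published data structures as black boxes.
\begin{description}
\item[Heaps \cite{Bro96,BLT12,EK11}.] There is a comparison-based priority queue, using linear space, that supports creation, \op{find-min}, \op{insert}, \op{decrease}, and \op{meld} in $O(1)$ worst-case time, and \op{delete} in $O(\lg n)$ worst-case time. We call an instance of it a \emph{heap}.
\item[Dictionaries \cite{PT14}.] A set of $O(w^{1/4})$ integers of $O(w)$ bits can be maintained in linear space with insertions, deletions, and predecessor and successor searches in $O(1)$ worst-case time. We call an instance a \emph{dictionary}. A pointer can be attached to each integer by appending its bits. Our dictionaries have $O(\lg w)$ entries.
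\end{description}

The third component is a \emph{suffix-minimum table}, or just \emph{table}. It has a top index $L$ and represents a collection of pairs $(i,v)$, where $i\in\{0,\dots,L\}$ is the \emph{index} and $v$ is the \emph{value}. Its operations are these:
\begin{itemize}
\item $\op{add}(i,v)$ adds a pair.
\item $\op{clear}(j)$ removes all pairs of index at most $j$.
\item $\op{query}(j)$ returns the least value among the pairs of index at least $j$, or $\infty$ if there is none.
\item \op{extend} increases $L$ by one.
\end{itemize}
The following lemma is proved in \S4.

\begin{lemma}\label{table}
Let $L=O(\lg w)$. A table can be created in $O(L+1)$ time and maintained in $O(L+1)$ space so that, in the worst case, \op{add} and \op{extend} take $O(1)$ time, and $\op{clear}(j)$ and $\op{query}(j)$ take $O(j+1)$ time.
\end{lemma}

\subsection*{Fronts}

A \emph{front} is a priority queue without \op{meld}. The nodes inserted into it receive the \emph{stamps} $1,2,3,\dots$ The \emph{value} of a node is its element together with its stamp, which breaks ties, and a pointer to the node.

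A front has levels $0,\dots,L$, and initially $L=0$. Put
\[
N_j=2^{2^{j+1}},
\]
so that $N_0=4$ and $N_j\ge 4N_{j-1}$. Each level has at most one \emph{open bucket} and at most one \emph{closed bucket}. A bucket records its level, its size, an integer \emph{label}, and a heap holding its nodes. It may be empty. We list the buckets by increasing level, with the open one first within a level. To \emph{merge} two buckets adjacent in this list, we meld their heaps and keep the smaller label. The labels are stored in a dictionary. The front also has a table with top index $L$.

We maintain the following invariants.
\begin{description}
\item[F1.] The labels strictly decrease along the list. Every node is in the bucket with the largest label not exceeding its stamp.
\item[F2.] A bucket at level $j$ has at most $2N_j$ nodes.
\item[F3.] If $x$ is at level $j\ge1$, then at some moment the front held $x$ and at least $N_{j-1}$ nodes with larger stamps.
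\item[F4.] If $L\ge2$, then levels $L-1$ and $L$ together hold at least $N_{L-2}$ nodes.
\item[F5.] (a) In every pair $(i,v)$ of the table, $v$ is a present or past value of a node that is now at a level $\ge i$. (b) For each $j$, the least present value in the levels $\ge j$, if there is one, occurs in a pair of index $\ge j$.
\end{description}

By F1, one predecessor search finds the bucket of a node. By F4, $L=O(\lg\lg n)=O(\lg w)$. A past value of a node is never smaller than its present value. Hence, by F5, $\op{query}(j)$ returns the minimum of the levels $\ge j$.

\subsection*{Queues}

A priority queue consists of one \emph{live} front, any number of nonempty \emph{dead} fronts, a \emph{proxy heap}, and a size counter. Every node stays in the front into which it was inserted, and points to it. Each front records whether it is dead. We need no list of the dead fronts.

A node of a dead front may have one \emph{proxy}, which is an entry in the proxy heap of its queue. A dead front receives no insertions and no \op{decrease} operations, so the element it stores for a node may be out of date. We maintain two more invariants.
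\begin{description}
\item[Q1.] A proxy holds the present element of its node. For a node without a proxy, the front holds the present element.
\item[Q2.] The node that a dead front reports as its minimum has a proxy.
\end{description}

\section{Priority-Queue Operations}

\subsection*{Operations on a Front}

For $t\ge1$, let $\nu(t)$ be the number of trailing zeros in the binary representation of $t$. It can be computed in constant time \cite{FW93}. Note that $\nu(t)=j$ exactly when $t\equiv 2^j \pmod{2^{j+1}}$.

\begin{description}
\item[\op{find-min}:] Return the node named by $\op{query}(0)$.

\item[\op{insert}$(x)$:] Give $x$ the next stamp $t$. If level $0$ has no open bucket, create one with label $t$. Insert $x$ into the open bucket of level $0$, and add its value to the table with index $0$. If $\nu(t)\le L$, \emph{inspect} level $\nu(t)$.

Inspecting level $j$ does nothing unless this level has an open bucket with at least $N_j$ nodes. In that case we take two steps.
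\begin{enumerate}
\item If level $j$ has a closed bucket, \emph{promote} it as follows. If $j=L$, increase $L$ and extend the table. If the bucket is nonempty, add its minimum to the table with index $j+1$. Merge the bucket into the open bucket of level $j+1$; if there is none, it becomes that bucket.
\item The open bucket of level $j$ becomes the closed bucket of level $j$.
\end{enumerate}

\item[\op{decrease}$(x,e)$:] Find the bucket of $x$, and let $j$ be its level. Decrease $x$ in the heap of this bucket. Add the new value to the table with index $j$.

\item[\op{delete}$(x)$:] Find the bucket of $x$, and let $j$ be its level. Delete $x$ from the heap of this bucket. There are two cases.
\begin{enumerate}
\item If F4 still holds, execute $\op{clear}(j)$. Then, for each nonempty level $i\le j$, add the minimum of level $i$ with index $i$.
\item Otherwise, \emph{collapse} the top. Merge all buckets of levels $L-1$ and $L$ into one closed bucket of level $L-1$, and decrease $L$ by one. Create a new table and add the minimum of each nonempty level $i$ with index $i$.
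\end{enumerate}
\end{description}

\begin{lemma}\label{front}
These operations maintain F1--F5. In the worst case, \op{find-min}, \op{insert}, and \op{decrease} take $O(1)$ time, and deleting a node at level $j$ takes $O(2^j)$ time.
\end{lemma}

\begin{proof}
F1 holds because buckets are created only at the head of the list, their order never changes, and only adjacent buckets are merged.

For F2, a closed bucket never grows. It is either a former open bucket of the same level, or the result of a collapse. In the latter case it has fewer than $N_{L-2}$ nodes and lies at level $L-1$, where $L$ is the old top level. Now consider the open bucket of level $j$. Initially, and after each insertion whose stamp $t$ has $\nu(t)=j$, this bucket is absent or has fewer than $N_j$ nodes. For $j=0$, it receives at most two nodes up to and including the next such insertion. For $j\ge1$, level $j-1$ is inspected at most twice in this period, so the bucket receives at most two promoted buckets. By induction on $j$, its size stays below $N_j+4N_{j-1}\le2N_j$.

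For F3, a node moves up only when its bucket is promoted from a level $j$ to level $j+1$. At that moment the open bucket of level $j$ holds at least $N_j$ nodes, and by F1 they all have larger stamps. Moving down preserves F3.

For F4, when a new top level $L$ is created, level $L-1$ holds at least $N_{L-1}$ nodes. Afterwards, only a deletion from one of the two top levels can break F4. The collapse then puts $N_{L-2}-1$ nodes into the new top level. If $L\ge3$, this is at least $N_{L-3}$, so F4 holds for the new value of $L$.

For F5(a), levels of nodes only increase, except in a collapse, where the table is rebuilt. When a node at level $j$ is deleted, all pairs naming it have index at most $j$, so they are removed.

For F5(b), an insertion or a \op{decrease} adds the one new value with the right index. A promotion from level $j$ can change only the minimum of the levels $\ge j+1$, and only to the value that is added. Next, consider a deletion at level $j$ without a collapse. For $i>j$, neither the levels $\ge i$ nor the pairs of index $\ge i$ change. For $i\le j$, the minimum of the levels $\ge i$ is either the minimum of the levels $\ge j+1$ or one of the values added with an index in $\{i,\dots,j\}$. After a collapse, F5 holds by construction.

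Each of the first three operations performs $O(1)$ constant-time operations on heaps, the dictionary, and the table. A deletion spends $O(\lg(2N_j))=O(2^j)$ time in the heap. The remaining work takes $O(j+1)$ time by Lemma~\ref{table}, since a collapse occurs only if $j\ge L-1$. \qed
\end{proof}

\subsection*{Operations on a Queue}

\begin{description}
\item[\op{find-min}$(Q)$:] Return the smaller of the minimum of the live front and the minimum of the proxy heap.
\item[\op{insert}$(Q,x)$:] Insert $x$ into the live front.
\item[\op{meld}$(Q,Q')$:] Assume that $Q'$ has no more nodes than $Q$. Meld the two proxy heaps. Declare the live front of $Q'$ dead. Discard it if it is empty, and otherwise give its minimum a proxy. The live front of $Q$ is the live front of the result.
\item[\op{decrease}$(Q,x,e)$:] If the front of $x$ is live, decrease $x$ there. Otherwise, decrease the proxy of $x$ to $e$, or create a proxy holding $e$ if there is none.
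\item[\op{delete}$(Q,x)$:] Delete $x$ from its front, and delete its proxy if it has one. If the front is dead and now empty, discard it. If it is dead and nonempty, give its minimum a proxy unless that node already has one.
\item[\op{delete-min}$(Q)$:] Delete the node returned by \op{find-min}.
\end{description}

These operations maintain Q1 and Q2 directly. To see that \op{find-min} is correct, let $y$ be a node of a dead front that has no proxy, and let $z$ be the minimum reported by that front. The present element of $y$ is the one stored in the front. It is at least the element stored there for $z$, which is at least the element in the proxy of $z$. So $y$ can be ignored.

By Lemma~\ref{front}, all operations except the deletions take $O(1)$ worst-case time.

\section{Relays and Suffix-Minimum Tables}

We first describe the relay for an arbitrary amortized structure, and then use it to prove Lemma~\ref{table}.

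\subsection*{The Relay}

Updates arrive one per \emph{round} and are appended to a \emph{log}. Entry $t$ arrives in round $t$. We are given a data structure that, starting empty, processes any $m$ updates in $O(um)$ steps in total, for some $u\ge1$. Its execution can be suspended after any step.

A \emph{worker} with \emph{start} $s$ processes the entries $s,s+1,\dots$ in order. It owns two initially empty copies of the data structure, and applies each entry first to one copy and then to the other. Hence at any time one of the copies is not in the middle of an update. This \emph{idle copy} represents a segment $s,\dots,p$ of the log that includes every entry the worker has finished. A worker is \emph{up to date} if it has finished all entries in the log.

Choose an integer $a=O(u)$ such that any worker finishes its first $m\ge1$ entries in at most $am$ steps, including its creation. The workers are kept on a stack. Round $t$ proceeds as follows.

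\begin{enumerate}
\item Append entry $t$. Push a new worker with start $t$, and let it finish this entry.
\item Repeat $8a$ times, stopping early if only one worker remains: let the second worker from the top take one step, and if it is now up to date, pop the top worker.
\end{enumerate}

A round takes $O(a)$ time. Throughout part~2, the top worker is up to date and no other worker is, so the requested step is always available. The bottom worker has start $1$ and is never popped. If a worker with start $s'$ lies directly above another, the lower one was up to date when round $s'$ began. This gives the following \emph{covering property} at the end of each round:
\begin{quote}
The idle copy of the top worker represents the log from its start to the end. The idle copy of any other worker represents the log from its start at least up to entry $s'-1$, where $s'$ is the start of the next worker.
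\end{quote}

The \emph{age} $\ell(X)$ of a worker $X$ is the number of rounds that have ended with $X$ on the stack. Thus a worker with start $s$ that is on the stack at the end of round $t$ has age $t-s+1$. The \emph{children} of $X$ are the workers that were pushed directly onto $X$. Let $F(X)$ be the number of steps taken in part~2 by $X$ and all its descendants.

\begin{lemma}\label{relay}
At the end of any round, every worker $X$ created so far satisfies
\[
\sum_{Y\text{ child of }X}\ell(Y)\le \frac{\ell(X)}{2}
\qquad\text{and}\qquad F(X)\le 4a\,\ell(X).
\]
In particular, each worker on the stack is at most half as old as the one below it.
\end{lemma}

\begin{proof}
We use induction from the leaves of the tree of workers. Write $\ell=\ell(X)$, and let $S$ be the sum of the ages of the children of $X$.

If $\ell=0$, then $X$ was popped in the round in which it was pushed. It has no children and took no step in part~2, so both claims hold.

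Let $\ell\ge1$. The worker $X$ has seen at most $\ell+1$ entries, so it has taken at most $a(\ell+1)\le2a\ell$ steps. By induction,
\[
F(X)\le 2a\ell+4aS .
\]
At most one child of $X$ is on the stack at a time, so exactly $S$ rounds have ended with a child of $X$ on the stack. In such a round that child is on the stack during all of part~2. Hence all $8a$ steps are executed, and each is taken by $X$ or a descendant of $X$. Therefore
\[
8aS\le F(X).
\]
Together the two inequalities give $S\le\ell/2$, and then $F(X)\le4a\ell$. \qed
\end{proof}

\subsection*{Staircases}

The log of a table consists of its \op{add} and \op{clear} operations. The amortized structure used by the workers is the familiar \emph{staircase}. A pair $(i',v')$ \emph{dominates} $(i,v)$ if $i'\ge i$ and $v'\le v$. A dominated pair can be forgotten: it never improves an answer, and any \op{clear} that removes the dominating pair removes it too. The remaining pairs have strictly increasing indices and values, and we keep them in a dictionary by index.

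To add $(i,v)$, find the first pair of index at least $i$. If its value is at most $v$, stop. Otherwise insert the new pair, replacing any pair of index $i$, and delete its predecessors as long as their values are at least $v$. To clear, delete pairs from the low end. A query is a single successor search.

An update takes $O(1)$ steps plus $O(1)$ steps per deleted pair, and a staircase holds at most $L+1$ pairs. So, for a suitable constant $a$, a worker finishes its first $m$ entries in at most $am$ steps. It also finishes any $m$ consecutive entries in at most $a(m+L+1)$ steps.

\begin{lemma}\label{space}
At the end of a round, every worker on the stack other than the bottom one has age at most $(L+1)/3$. The relay needs $O(L+1)$ space.
\end{lemma}

\begin{proof}
Let $Y$ lie directly above $X$, and put $\ell=\ell(Y)$. In the last $\ell$ rounds, $8a\ell$ steps were taken in part~2. By Lemma~\ref{relay}, $Y$ and its descendants took at most $4a\ell$ of them. The rest were taken by $X$. Since $X$ was up to date before these rounds, it took at most $a(\ell+L+1)$ steps in them. Hence $3\ell\le L+1$.

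By the covering property, only the last $O(L+1)$ log entries are still needed. The bottom worker uses $O(L+1)$ space. Every other worker uses space proportional to its age, and these ages decrease geometrically. \qed
\end{proof}

In particular, the starts of the workers on the stack fit in a dictionary, which we maintain at each push and pop.

\subsection*{Snapshots}

Consulting all workers would be too slow for a query with a small index. It could also return a pair that has been cleared, since a worker that is behind may not have seen the \op{clear}. Snapshots solve both problems.

Let $t$ be the number of the latest log entry. For each index $j\le L$ we keep a \emph{snapshot} $(g_j,t_j)$ with $t_j\le t$, subject to two conditions.
\begin{description}
\item[S1.] No $\op{clear}(j')$ with $j'\ge j$ has been logged after entry $t_j$.
\item[S2.] The value $g_j$ is the minimum over some set of pairs that are now in the table and have index $\ge j$. This set includes all such pairs added by entries $1,\dots,t_j$. The minimum over the empty set is $\infty$.
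\end{description}
The \emph{lag} of $j$ is $t-t_j$. If the lag is $0$, then $g_j$ is the answer to $\op{query}(j)$.

The subroutine $\op{advance}(j)$ is called only after part~2 of a round has ended. It does nothing if the lag of $j$ is $0$. Otherwise, it finds the highest worker whose start is at most $t_j+1$. Let the idle copy of this worker represent the entries $s,\dots,p$, and let $v$ be its answer to $\op{query}(j)$. The subroutine sets $g_j\leftarrow\min\{g_j,v\}$ and $t_j\leftarrow p$. All this takes $O(1)$ time.

\begin{lemma}\label{advance}
The subroutine $\op{advance}(j)$ preserves S1 and S2. Two consecutive calls reduce the lag of $j$ to at most half of what it was.
\end{lemma}

\begin{proof}
Assume that the lag is positive. By the choice of the worker and the covering property, $s\le t_j+1\le p$. So $t_j$ increases and S1 is preserved.

The value $v$ is the minimum over the pairs of index $\ge j$ that were added by entries $s,\dots,p$ and not cleared by entry $p$. By S1, none of these pairs has been cleared since, so they are all in the table. They include every pair of index $\ge j$ that is now in the table and was added by entries $t_j+1,\dots,p$. Hence S2 is preserved.

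Let $\Lambda$ be the lag before the first call. If this call uses the top worker, the lag becomes $0$. Otherwise let $Y$ be the next worker on the stack, and let $s'$ be its start. Since $s'>t_j+1$ before the call, $\ell(Y)=t-s'+1<\Lambda$. After the call, $t_j\ge s'-1$, so the second call uses $Y$ or a higher worker. After the second call, the lag is either $0$ or at most the age of a worker above $Y$. By Lemma~\ref{relay}, that age is at most $\ell(Y)/2<\Lambda/2$. \qed
\end{proof}

We can now specify the table. Initially $t=0$ and every snapshot is $(\infty,0)$. To the end of each round $t$ we append one more action: if $\nu(t)\le L$, call $\op{advance}(\nu(t))$ twice. We call this the \emph{turn} of index $\nu(t)$.

\begin{description}
\item[\op{add}$(i,v)$:] Run a round with this operation as its entry.
\item[\op{query}$(j)$:] If $j>L$, return $\infty$. Otherwise call $\op{advance}(j)$ until the lag of $j$ is $0$, and return $g_j$.
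\item[\op{clear}$(j)$:] Compute $v=\op{query}(j+1)$. Then run a round with $\op{clear}(j)$ as its entry. As soon as this entry is appended, say as entry $t$, set $(g_i,t_i)\leftarrow(v,t)$ for all $i\le j$.
\item[\op{extend}:] Increase $L$, and set $(g_L,t_L)\leftarrow(\infty,t)$.
\end{description}

\begin{proof}[of Lemma~\ref{table}]
An \op{add} preserves S1 and S2. A $\op{clear}(j)$ does not affect these conditions for indices greater than $j$. For $i\le j$, the pairs of index $\ge i$ that remain are exactly those of index $\ge j+1$, so the new snapshots are valid. The snapshot made by \op{extend} is valid because no pair has the new index. With Lemma~\ref{advance}, this shows that all queries are answered correctly.

Index $j$ has a turn every $2^{j+1}$ rounds. Its lag is initially $0$, grows by at most one per round, and is at least halved at each turn. By induction, the lag is at most $2^{j+1}$ just after a turn, and at most $2^{j+2}$ at all times. So $\op{query}(j)$ makes $O(j+1)$ calls to \op{advance}. A round takes $O(1)$ time, and the time bounds follow. The space bound follows from Lemma~\ref{space}. \qed
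\end{proof}

\section{Analysis of \op{delete}}

Consider the deletion of a node $x$ from a queue with $n$ nodes. Let $j$ be the level of $x$ in its front. By Lemma~\ref{front}, the work in the front takes $O(2^j)$ time, which is constant for $j\le1$.

Suppose that $j\ge2$. All nodes of a front belong to one queue, and those with larger stamps than $x$ are newcomers for $x$. So F3 gives $W_x\ge N_{j-1}=2^{2^j}$. Also, F4 gives $n\ge N_{L-2}\ge N_{j-2}=2^{2^{j-1}}$. Hence $2^j\le2\lg\min\{W_x,n\}$.

If the front is live, there is no other work. If it is dead, we also perform at most one deletion and one insertion in the proxy heap, in $O(\lg n)$ time. We claim that $n\le2W_x$ in this case.

Consider the \op{meld} in which the front died. At that time $x$ was in a queue $Q'$ with $n'$ nodes, and the other queue $Q$ had at least $n'$ nodes. Queues are never split, so all nodes of $Q$ were newcomers for $x$. Hence $n'\le W_x$. Every node that is now in the queue of $x$, but not in its working set, was in $Q'$ at that time. There are at most $n'$ such nodes, so $n\le n'+W_x\le2W_x$.

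In all cases, the deletion takes $O(\lg\min\{W_x,n\})$ worst-case time.

As for space, a front uses $O(L+1)$ words besides its nodes, and by F4 this is at most linear in one plus its size. Dead fronts are nonempty and each node has at most one proxy. So a queue uses $O(n+1)$ words.

\section{An Implementation for Integer Elements}

Suppose that the elements are integers that fit in a word. Thorup \cite{Tho04} gave a deterministic integer priority queue with \op{find-min}, \op{insert}, and \op{decrease} in $O(1)$ worst-case time and \op{delete} in $O(\lg\lg n)$ worst-case time. In this section, a heap is an instance of his structure. These heaps are not meldable, so we must change the way buckets are merged.

We use a single front with $N_j=2^{2^{2^j}}$, so again $N_0=4$ and $N_j\ge4N_{j-1}$. We never collapse, and we drop F4. By F3 we still have $L=O(\lg w)$. A threshold $N_j$ that does not fit in a word is treated as infinite.

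Each bucket has one \emph{current} heap, belonging to its level. When a bucket is promoted, its current heap becomes \emph{frozen} and stays at the old level. A node is represented by \emph{copies}, at most one per level, which it keeps in a list ordered by level. We maintain two conditions.
\begin{description}
\item[C1.] The values of the copies of a node do not increase with the level, and the highest copy holds the present value.
\item[C2.] The least copy in a nonempty frozen heap belongs to a node that has a copy at a higher level.
\end{description}
Buckets are never split, so the nodes represented in a frozen heap always lie in one bucket. Starting from any node, we can apply C1 and C2 repeatedly to reach a copy of no larger value in the current heap of its bucket. Hence the minimum of the current heap is the minimum of the bucket, and the table can be maintained exactly as before.

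The operations on heaps change as follows. A new or newly promoted open bucket starts with an empty current heap, and an insertion puts a copy into the current heap of the open bucket of level $0$. A promotion inserts a copy of the minimum of the newly frozen heap, if that heap is nonempty, into the current heap of the receiving bucket. A \op{decrease} lowers the copy of the node in the current heap of its bucket, or inserts such a copy if there is none. Each of these takes $O(1)$ time.

To delete a node $x$ at level $j$, we delete its at most $j+1$ copies. For each frozen heap affected, we check C2. If it fails, we insert a copy of the node concerned, with its present value, into the current heap of the bucket of $x$. These actions preserve C1 and C2.

The proofs of F1--F3 and F5 are unchanged. A heap at level $i$ holds at most one copy of each node of the bucket that owns it or last owned it, so it has at most $2N_i$ entries. The deletion therefore takes
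\[
O\Big(j+1+\sum_{i\le j}\lg\lg(2N_i)\Big)=O(2^j)
\]
time. For $j\ge1$, F3 gives $\lg\lg W_x\ge\lg\lg N_{j-1}=2^{j-1}$. So the time is $O(\lg\lg W_x)$.

\section{Summarizing the Results}

Sections 2--5 establish our main theorem.

\begin{theorem}
There is a deterministic comparison-based priority queue for the word RAM that uses linear space and has the following worst-case bounds. The operations \op{find-min}, \op{insert}, \op{decrease}, and \op{meld} take $O(1)$ time. The operations \op{delete} and \op{delete-min} take $O(\lg\min\{W_x,n\})$ time, where $x$ is the node removed and $n$ is the current size of its queue.
\end{theorem}

Section 6 establishes the following.

\begin{theorem}
There is a deterministic priority queue for word-sized integers in which \op{find-min}, \op{insert}, and \op{decrease} take $O(1)$ worst-case time, and \op{delete} and \op{delete-min} take $O(\lg\lg W_x)$ worst-case time.
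\end{theorem}

The relay also gives a result that is independent of priority queues. Call a search problem \emph{union-decomposable} if the answer for $A\cup B$ can be computed in constant time from the answers for $A$ and $B$, even when these sets overlap. Minimum, membership, and nearest-neighbour queries are examples.

\begin{theorem}
Consider a data structure for a union-decomposable search problem on up to $n$ objects. Suppose that the first $m$ insertions take $O(um)$ time in total, for every $m\le n$, and that a query takes at most $q$ time and leaves the structure unchanged. Then there is a data structure with $O(u)$ worst-case insertion time and $O(q\lg n)$ worst-case query time.
\end{theorem}

\begin{proof}
Run a relay with one round per insertion. By Lemma~\ref{relay}, the stack holds at most $1+\lg n$ workers at the end of a round. By the covering property, their idle copies together represent exactly the inserted objects. Query each idle copy and combine the answers. \qed
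\end{proof}

The classical worst-case dynamization \cite{OvL81} starts from a static structure and loses a logarithmic factor in both operations. Here the starting point is an amortized structure, and only the queries lose that factor.

\section{Conclusions}

The working-set property can be added to Brodal's bounds without giving up any of them and without amortization. The only step that needed a new method was the maintenance of suffix minima. There, the relay bounds the cost of updates, and the snapshots make the cost of a query depend on its index alone.

Our results have three limitations.
\begin{itemize}
\item The deletion bound depends on $W_x$ rather than $s_x$. We do not obtain the stack-like bound, so our result is incomparable with the amortized result of \cite{HHRT26} and with the deletion bound of \cite{EFI12}.
\item We use word operations, in particular for the dictionaries. We do not know whether the same worst-case bounds hold on a pointer machine.
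\item In a \op{meld}, the nodes of each queue count as newcomers for the nodes of the other. One could instead count only the nodes that were inserted later in time. We do not know whether this smaller working set is compatible with a constant-time \op{meld}.
\end{itemize}

\end{document}
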